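\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{On the Locking Time of a Ball on a Vibrating Table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inelastic ball on a sinusoidally vibrating table may bounce infinitely often in a finite time and lock on the table. Luck and Mehta argued in 1993 that this is the fate of a generic trajectory, so that the motion is eventually periodic rather than chaotic, with a period that diverges in the elastic limit. We examine these claims in the exact model, for large reduced acceleration $\Gamma$. For every restitution coefficient $r\in(0,1)$ we prove that the ball locks with probability tending to one as $\Gamma\to\infty$, and that the subsequent motion is periodic for a set of accelerations of density one. The locking time, divided by $\Gamma$, has a limit law. As $r\to1$ this law becomes exponential, with mean an explicit multiple of $(1-r)^{-9/2}$. We also prove that, for every $r$, strange attractors exist for a set of accelerations of positive measure.
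\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the ultimate fate of a ball bouncing on a table that moves up and down sinusoidally. The system is a standard example of dissipative chaos and the one-particle version of a shaken granular layer. It has two parameters: the restitution coefficient $r\in(0,1)$, and the ratio $\Gamma$ between the peak acceleration of the table and gravity.

The best known treatment is that of Holmes \cite{Holmes}. He neglects the displacement of the table when computing the time of flight, and finds horseshoes in the resulting map. This approximation misses \emph{complete chattering}. While the table presses on the ball, the bounces may accumulate in a finite time. The ball then locks on the table and is launched again at a fixed phase, having forgotten its past. The geometry of chattering is described in \cite{BuddDux}.

Luck and Mehta \cite{LuckMehta} argued, on heuristic and numerical grounds, that chattering governs the exact model. In their picture a generic trajectory locks, the motion is eventually periodic instead of chaotic, and the period diverges as $r\to1$. For $r=0$ the dynamics reduces to a one-dimensional map, studied in \cite{MehtaLuck,Gilet}. For $r>0$ the picture was disputed by Tufillaro \cite{Tufillaro}, who reported strange attractors in experiments and simulations. Later simulations show chattering and strange attractors side by side \cite{Giusepponi}. Stable periodic modes exist in certain windows of $\Gamma$ (see \cite{Barroso}), so locking cannot be almost sure for all parameters. Chaotic invariant sets have been constructed for forced impact systems \cite{RuizTorres}, but such sets need not attract. To our knowledge, neither the prevalence of locking nor the existence of a strange attractor has been proved for the exact model.

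For large $\Gamma$ it is common to treat the phases of successive impacts as independent random variables, as in \cite{Warr}. Majumdar and Kearney \cite{MajKea} studied the time to collapse on a randomly vibrating platform, identifying collapse with the first negative rebound velocity. They found the scales $(1-r)^{-1}$ for the number of flights and $(1-r)^{-3/2}$ for the time. They left aside the precise interaction between ball and platform at comparable speeds.

Here we keep that interaction exactly. We prove that the phases do become independent as $\Gamma\to\infty$, whatever chattering occurs in between, and we deduce that the Luck--Mehta picture holds with probability tending to one. The scales of the locking time turn out to be $(1-r)^{-4}$ flights and $\Gamma(1-r)^{-9/2}$ units of time, and we compute the constants and the limit law. On the other hand we show that chaos is not excluded for any $r$.

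Section \ref{sec:model} introduces the model and states the three theorems. Section \ref{sec:enc} examines a single passage of the ball near the table, and section \ref{sec:lock} proves that locking prevails. The elastic limit occupies sections \ref{sec:size} and \ref{sec:elastic}. Strange attractors are found in section \ref{sec:chaos}, and section \ref{sec:disc} lists what remains open. Two lemmas are deferred to the appendix.

\section{Equations of Motion}\label{sec:model}

We take the amplitude of the table as the unit of length and its inverse angular frequency as the unit of time. The table is at height $h(t)=-\sin t$ and gravity is $\gamma=1/\Gamma<1$. Let $y$ be the height of the ball and $z=y-h\ge0$ the gap. Then
\begin{equation}\label{eq:motion}
\ddot z=-\gamma-\sin t\quad\text{in flight},\qquad
\dot z(t^+)=-r\dot z(t^-)\quad\text{if }z(t)=0 .
\end{equation}
A contact with the table is an \emph{impact} if $\dot z(t^-)<0$, and a \emph{grazing} otherwise.

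The ball \emph{locks} at time $t$ if $z(t)=\dot z(t)=0$ and $\gamma+\sin t\ge0$. It then rests on the table until the phase $\pi+\arcsin\gamma$, when it takes off. Every flight between two contacts contains a zero of $\dot z$ and a point where $\ddot z<0$. Hence contacts can accumulate only at a time of locking, and the motion is defined for all times.

We use the initial conditions
\begin{equation}\label{eq:ic}
y(\theta)=2,\qquad \dot y(\theta)=-u<0,
\end{equation}
where the phase $\theta$ matters only modulo $2\pi$. An excursion above the level $y=2$ is a \emph{long flight}. Let $T$ be the time that elapses until the ball first locks, and $N$ the number of long flights in that time. If the ball never locks we set $N=T=\infty$.

After locking, every trajectory follows the motion of a ball that starts at rest on the table. Let $p(\Gamma)\le\infty$ be the time between the first two take-offs of this motion. If $p(\Gamma)$ is finite, all the trajectories that lock are eventually periodic, with period $p(\Gamma)$.

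Our first result shows that this is the typical behavior at large accelerations.

\begin{thm}\label{thm:lock}
For all $r\in(0,1)$ and $u>0$ there are almost surely finite random variables $\cN_u,\cT_u$ with the following properties.

(a) If $\theta$ is uniform on $[0,2\pi]$, then $(N,T/\Gamma)$ converges in law to $(\cN_u,\cT_u)$ as $\Gamma\to\infty$. In particular, the measure of the phases for which the ball never locks tends to zero.

(b) If $\Gamma$ is uniform on $[G,G+\pi]$, then $p(\Gamma)/\Gamma$ converges in law to $2+\cT_1$ as $G\to\infty$. In particular, the set $\{\Gamma:p(\Gamma)<\infty\}$ has density one.
\end{thm}

The divergence of the locking time and of the period is described by the next theorem. We set
\[
\eps=1-r,\qquad B=\int_0^\pi\sin^{2/3}t\,dt=2.240\ldots
\]

\begin{thm}\label{thm:elastic}
For every $u>0$, as $r\to1$,
\[
\left(\eps^{4}\cN_u,\ \eps^{9/2}\cT_u\right)\longrightarrow
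\frac{24\pi}{B^3}\left(\mathcal E,\ \sqrt{2\pi}\,\mathcal E\right)
\]
in law, where $\mathcal E$ is an exponential random variable of mean one.
\end{thm}

The \emph{impact map} sends the phase and the incoming speed of an impact to those of the next one. By a \emph{strange attractor} we mean a compact invariant set of this map whose basin has non-empty interior, and which carries an SRB measure with a positive Lyapunov exponent.

\begin{thm}\label{thm:chaos}
For every $r\in(0,1)$ there are $\Gamma_0$ and $\ell$ such that each interval of length $\ell$ in $[\Gamma_0,\infty)$ contains

(a) a set of positive measure of values of $\Gamma$ for which there is a strange attractor;

(b) a subinterval in which a residual set of values of $\Gamma$ gives infinitely many attracting periodic orbits.

In both cases there is an open set of initial conditions for which the ball never locks.
\end{thm}

\section{Anomalous Encounters}\label{sec:enc}

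When $\Gamma$ is large, gravity has little effect below the level $y=2$. We call \emph{encounter} the solution of (\ref{eq:motion}), (\ref{eq:ic}) with $\gamma=0$. Since we shall also run encounters backwards, we allow any restitution coefficient $\rho\in(0,2]$ in place of $r$.

We shift $\theta$ by a multiple of $2\pi$ so that the first contact occurs at $t_1\in[-\pi/2,3\pi/2)$, between two crests of $h$. Between contacts the velocity of the ball is constant. Its value $s_j$ after the $j$-th contact satisfies
\begin{equation}\label{eq:slopes}
s_0=-u,\quad s_j=-\rho s_{j-1}+(1+\rho)\dot h(t_j),\quad
h(t_{j+1})-h(t_j)=s_j(t_{j+1}-t_j),
\end{equation}
and the sequence $s_j$ is non-decreasing.

The first contact is a grazing only if $\cos t_1=u$ and $\sin t_1\le0$, which happens for at most one phase. Suppose that it is an impact. In flight $z$ is strictly convex on $[-\pi/2,0]$ and on $[\pi,3\pi/2]$, so each of these intervals contains at most one contact. On $[0,\pi]$ it is strictly concave, so all contacts in $(0,\pi]$ are impacts. If they are infinitely many, they accumulate at some $t_\infty\in(0,\pi]$. Otherwise the ball has positive velocity at the time $3\pi/2$, because $y$ is convex and $y(t_1)\le1\le y(3\pi/2)$ (if $y(t_1)=1$, then $s_1=\rho u>0$). In that case it never meets the table again.

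We say that the encounter \emph{escapes} if it has finitely many contacts, all of them impacts. This is an open condition, and the final velocity $V(\theta,u)>0$ is analytic where it holds. We say that the encounter \emph{locks} if its first contact is an impact and $t_\infty<\pi$. All other encounters are \emph{anomalous}.

\begin{lem}\label{lem:robust}
Let $\rho=r$. If the encounter $(\theta,u)$ locks, then for all nearby initial conditions and all small $\gamma\ge0$ the ball locks at a time close to $t_\infty$, without long flights. Moreover, some encounter with $u=1$ locks.
\end{lem}

\begin{proof}
For $t$ in a small neighborhood of $t_\infty$ and small $\gamma$ we have $0<a_1\le\gamma+\sin t\le a_2$, with $\lambda=r\sqrt{a_2/a_1}<1$. There, a flight that starts with $\dot z=w$ lasts at most $2w/a_1$, reaches at most $z=w^2/(2a_1)$, and ends with $|\dot z|\le w\sqrt{a_2/a_1}$. Thus this flight and all the following ones take a total time at most $2w/(a_1(1-\lambda))$. We apply this bound at an impact $t_j$ with $j$ large and fixed. The first $j$ impacts depend continuously on $(\theta,u,\gamma)$, and the first claim follows.

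Now take $u=1$ and a small $t_1>0$, so that $|\dot z(t_1^-)|=1-\cos t_1$. On $(0,\pi/2)$ the quantity $z+\dot z^2/(2\sin t)$ does not increase in flight, and it is multiplied by $r^2$ at impacts. Therefore, as long as we stay in this interval,
\[
t_{j+1}-t_j\le\frac{2\dot z(t_j^+)}{\sin t_j}\le 2r^j\,\frac{1-\cos t_1}{\sin t_1}.
\]
The sum of the right-hand sides tends to zero with $t_1$.
\end{proof}

\begin{lem}\label{lem:anom}
Fix $u>0$. For every $\rho$, only countably many phases give an encounter that contains a grazing, or that escapes with $\partial_\theta V=0$. For $\rho=r$, only countably many phases give an anomalous encounter.
\end{lem}

\begin{proof}
Near an escaping phase $V=s_n$ is analytic, and by Lemma \ref{lem:ax} it is not constant. So its critical points are isolated.

Suppose that a contact $t_n$ with $n\ge2$ is a grazing. It is the last contact and lies in $(\pi,3\pi/2)$, where $\ddot h\ne0$. For nearby phases the impacts $t_1,\dots,t_{n-1}$ persist and are followed by at most one contact. Define $t_n(\theta)$ analytically by $\dot h(t_n)=s_{n-1}$. A grazing occurs exactly at the zeros of
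\[
h(t_n)-h(t_{n-1})-s_{n-1}(t_n-t_{n-1}).
\]
If this function vanished identically, (\ref{eq:slopes}) would hold with $s_n\equiv s_{n-1}$, against Lemma \ref{lem:ax}. So these phases are isolated too.

Let $\rho=r$. The phases whose first contact is an impact form a connected open subset $O$ of the circle. Let $Z\subset O$ be the set where $t_\infty=\pi$. Having finitely many contacts is an open condition, as we have just seen, and so is locking. Hence $Z$ is closed in $O$. By Lemma \ref{lem:alpha}, near each of its points $Z$ is the zero set of an analytic function. Its accumulation points therefore form an open and closed subset of $O$. This subset is not all of $O$, because a ball that hits a crest escapes. So it is empty.
\end{proof}

\section{Prevalence of Locking}\label{sec:lock}

\subsection{The Random Phase Chain}

Let $\theta_0,\theta_1,\dots$ be independent uniform phases, and let $\rho=r$. We set $U_0=u$, and $U_{n+1}=V(\theta_n,U_n)$ as long as the encounters escape. By Lemma \ref{lem:anom}, almost surely none of them is anomalous. We define
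\[
\cN_u=\inf\{n\ge0:(\theta_n,U_n)\text{ locks}\},\qquad
\cT_u=2\sum_{n=1}^{\cN_u}U_n .
\]
For any $\rho$ we write $P_\rho f(u)=\frac1{2\pi}\int f(V(\theta,u))\,d\theta$, the integral being over the escaping phases. Thus $P_r$ is the transition kernel of $U_n$.

\begin{lem}\label{lem:kernel}
For $\rho\in(0,2]$ and $u>0$:

(a) $|V-\rho u|\le1+\rho$;

(b) $P_\rho(u,\cdot)$ is at least $1/(6\pi)$ times the Lebesgue measure on
\[
I(u)=\left(\rho u,\ \rho u+(1+\rho)\min(1,\sqrt{\pi u})\right);
\]

(c) $W(u)=u^{-1/5}$ satisfies $P_\rho W\le0.9\,W+C$, with an absolute constant $C$.
\end{lem}

\begin{proof}
Statement (a) follows from (\ref{eq:slopes}), since $s_j\ge-u$ and $V\ge s_1$. For the rest we use $\theta=t_1-(2-h(t_1))/u$, which gives
\begin{equation}\label{eq:weight}
d\theta=(1+\xi/u)\,dt_1,\qquad \xi=\dot h(t_1).
\end{equation}

Let $t_1\in(\pi,3\pi/2)$ and $\xi^2<\pi u$. The line of slope $-u$ through $(t_1,h(t_1))$ is above the table on $[0,t_1)$, where $h\le h(t_1)$. It is also above the table for $t<0$, because $h(t_1)+\pi u\ge1-\xi^2+\pi u>1$. So $t_1$ is the only contact and $V=\rho u+(1+\rho)\xi$. Since $d\theta\ge dt_1\ge|d\xi|$, we obtain (b).

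If $V\le\delta$, then $h(t_1)\ge1-2\pi\delta$, so $t_1$ is within $C\sqrt\delta$ of a crest. By (\ref{eq:weight}) this has probability at most $C(\sqrt\delta+\delta/u)$. Hence $P_\rho W\le C$ for $u\ge1$, and $\E(u/V)^{2/5}\le C$ for $u\le1$. If $u$ is small, then $h(t_1)\ge1-2\pi u>0$ and $\xi\ge-u$. By (\ref{eq:weight}) the event $\xi\le2u$ has probability $O(u)$, and outside it $V\ge s_1\ge2u$. The Cauchy--Schwarz inequality now gives $\E(u/V)^{1/5}\le2^{-1/5}+C\sqrt u\le0.9$. This proves (c).
\end{proof}

\begin{lem}\label{lem:finite}
$\cN_u$ is almost surely finite.
\end{lem}

\begin{proof}
By (a) the chain stays below $\max(u,2/(1-r))$. By (c) the expectations $\E[W(U_n);n\le\cN_u]$ are bounded. So, by Fatou's lemma, on $\{\cN_u=\infty\}$ the chain almost surely visits some compact subset of $(0,\infty)$ infinitely often. It is enough to show that from a compact set it locks within a bounded number of steps, with probability bounded below.

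The open interval $I(v)$ contains $2v$ if $v<1/\pi$. It contains $1$ if $1/\pi\le v<1/r$, and it always contains points arbitrarily close to $rv$. So every $v$ is joined to $1$ by a finite sequence with $v_{i+1}\in I(v_i)$. By Lemma \ref{lem:robust} the probability of locking is bounded below for speeds near $1$. Then (b) gives the required bound in a neighborhood of $v$, and compactness makes it uniform.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lock}}

We follow curves of initial conditions, as in the method of standard pairs (see \cite{Blumenthal,BDZ} for the standard map with a large coefficient). Let $\cI$ be an interval of length $2\pi$. A sequence of pairs of $C^1$ functions $(u_j,\Gamma_j)$ on $\cI$ is \emph{flat with speed $u$} if
\[
u_j\to u\ \text{ in }C^1,\qquad\min\Gamma_j\to\infty,\qquad\sup_j\|\Gamma_j'\|_\infty<\infty .
\]
We draw $\theta$ uniformly in $\cI$ and start the ball with phase $\theta$, speed $u_j(\theta)$ and parameter $\Gamma_j(\theta)$. We claim that for every flat sequence, every $n\ge0$ and every bounded, uniformly continuous $\varphi\ge0$,
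\begin{equation}\label{eq:claim}
\liminf_{j\to\infty}\E[\varphi(T/\Gamma_j);N=n]\ge\E[\varphi(\cT_u);\cN_u=n].
\end{equation}
For $n=0$ this follows from Lemma \ref{lem:robust} and Fatou's lemma.

Assume the claim for $n-1$. Let $Y$ be a finite union of compact intervals, interior to $\cI$, on which the encounter $(\theta,u)$ escapes with $\partial_\theta V\neq0$. By the implicit function theorem, near $Y\times\{u\}\times\{0\}$ the time and the speed at which the ball rises through $y=2$ are smooth functions of $(\theta,u,\gamma)$. Along our sequence they become functions $\Theta_j(\theta)$ and $v_j(\theta)$ on a neighborhood of $Y$, with $\Theta_j$ bounded in $C^1$ and $v_j\to V(\cdot,u)$ in $C^1$. The ball returns to $y=2$ with speed $v_j$ at the time
\[
\chi_j=\Theta_j+2\Gamma_jv_j,\qquad\text{and}\qquad
\frac{\chi_j'}{2\Gamma_j}\to\partial_\theta V\quad\text{uniformly}.
\]

For large $j$, then, each $\theta\in Y$ lies in an interval $\cI_j(\theta)$ that $\chi_j$ maps bijectively onto some $[2\pi m,2\pi(m+1))$. These intervals are equal or disjoint, their lengths tend to zero, and on them $\max|\chi_j'|/\min|\chi_j'|\to1$. For fixed $\theta$, the functions $v_j\circ\chi_j^{-1}$ and $\Gamma_j\circ\chi_j^{-1}$, translated to $[0,2\pi]$, form a flat sequence with speed $V=V(\theta,u)$. By the inductive hypothesis, the average of $\varphi(T/\Gamma_j)1_{N=n}$ over $\cI_j(\theta)$ has lower limit at least
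\[
\E[\varphi(2V+\cT_V);\cN_V=n-1].
\]
We integrate over $Y$ using Fatou's lemma. By Lemma \ref{lem:anom} the sets $Y$ exhaust almost all the escaping phases, and (\ref{eq:claim}) follows.

Since $\cN_u$ is finite, (\ref{eq:claim}) implies convergence in law. Constant functions $u_j,\Gamma_j$ give part (a).

A ball at rest on the table takes off from the height $\gamma$ with velocity $\sqrt{1-\gamma^2}$. It falls through $y=2$ with speed $\sqrt{1-4\gamma+\gamma^2}$, at the time
\[
\theta(\Gamma)=\pi+\arcsin\gamma+\Gamma\left(\sqrt{1-\gamma^2}+\sqrt{1-4\gamma+\gamma^2}\right).
\]
We have $\theta'(\Gamma)\to2$ and $p=2\Gamma+T+O(1)$. Every sequence $G_j\to\infty$ has a subsequence along which $\theta(G_j)$ converges modulo $2\pi$. Taking $\theta$ as the variable, the intervals $[G_j,G_j+\pi]$ then give a flat sequence with speed $1$, up to an error $o(1)$ in total variation. This proves part (b).\qed

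\section{Size of the Locking Set}\label{sec:size}

In this section and the next, $\gamma=0$, $\eps$ is small and $\rho\in\{r,1/r\}$. The constants $c,C>0$ do not depend on $\eps$. We disregard the countably many phases that give a grazing.

Let $y_0=2+u\theta$ be the height of the incoming line at $t=0$. We measure sets of encounters with
\[
dm=u\,du\,d\theta=du\,dy_0,
\]
which is the area element of the plane $(y,\dot y)$. Flights preserve area. On the table the area element is $|\dot z|\,d\dot z\,dt$, so an impact multiplies it by $\rho^2$.

\subsection{An Adiabatic Invariant}

On $0<t<\pi$ we apply the Liouville transformation
\[
\sigma=\int_0^t\sin^{2/3}s\,ds\in(0,B),\qquad x=z\sin^{1/3}t .
\]
With a prime for $d/d\sigma$, we have $dx\,dx'=dz\,d\dot z$, and the equation of flight becomes
\begin{equation}\label{eq:liouville}
x''=-1-qx,\qquad q=\tfrac49\sin^{-10/3}t-\tfrac19\sin^{-4/3}t .
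\end{equation}
The function $q$ decreases on $(0,B/2)$ and increases on $(B/2,B)$. In terms of $d=\min(\sigma,B-\sigma)$ it satisfies $cd^{-2}\le q\le Cd^{-2}$ and $|q'|\le Cd^{-3}$. We set
\[
J=\sqrt{x'^2+2x+qx^2}.
\]
At an impact $J=|\dot z|\sin^{-1/3}t$, and $J$ is multiplied by $\rho$. In flight $(J^2)'=q'x^2$ and $x\le J^2/2$, so
\begin{equation}\label{eq:J}
(J^{-2})'=-\vartheta q'\qquad\text{with }0\le\vartheta\le1/4 .
\end{equation}

At either end of a flight contained in $(0,\pi)$, $|\dot z|$ is at most the integral of $\sin t$ over the flight. So, if the flight does not contain $\pi/2$, its length in $\sigma$ is at least the value of $J$ at the end nearer to $\pi/2$. Consequently
\begin{equation}\label{eq:count}
J\ge\lambda\text{ on }(0,\sigma)\quad\Longrightarrow\quad
\text{at most }\sigma/\lambda+2\text{ impacts occur in }(0,\sigma].
\end{equation}

The next lemma shows that $J$ can become small only if the ball arrives almost along the tangent at the inflection point $t=0$.

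\begin{lem}\label{lem:entrance}
Let $\lambda$ be small. If $J(\sigma)\le\lambda$ at some $\sigma\in(0,B)$ with $\eps\sigma\le\lambda$, then
\[
|y_0|\le C\lambda^{9/5},\qquad|u-1|\le C\lambda^{6/5}.
\]
\end{lem}

\begin{proof}
We first find $\bar\sigma\le A\lambda$ with $J(\bar\sigma)\le C\lambda$, where $A$ is a large constant. We may assume that $\sigma$ is the first point with $J(\sigma^+)\le\lambda$, and that $\sigma>A\lambda$. By (\ref{eq:count}) and $|\log\rho|\le2\eps$, the impacts up to $\sigma$ multiply $J^{-2}$ by at most $e^5$ in all. By (\ref{eq:J}),
\[
\lambda^{-2}\le e^5\left(J(A\lambda)^{-2}+q(A\lambda)/4\right).
\]
Since $q(A\lambda)\le C(A\lambda)^{-2}$, the point $\bar\sigma=A\lambda$ will do.

Let $\mu=\lambda^{3/5}$. The time $\bar t$ corresponding to $\bar\sigma$ is at most $C\mu$. From $|x'|\le J$ and $x\le J/\sqrt q$ we get $z(\bar t)\le C\mu^3$ and $|\dot z(\bar t)|\le C\mu^2$. Within $[0,\bar t]$, $\dot z$ changes by at most $\bar t^2$ along each flight, and it vanishes somewhere in each complete flight. At most two flights are incomplete. One contains $\bar t$, and the other is adjacent to that one or to a complete flight. Hence $|\dot z|\le C\mu^2$ on $(0,\bar t]$, and $z(0)\le C\mu^3$.

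If there is no contact in $[-\pi/2,0]$, then $y_0=z(0)$ and $1-u=\dot z(0)$, and we are done. Otherwise $\dot z(0^+)=\dot z(t_1^+)+(1-\cos t_1)$ is a sum of non-negative terms, so $|t_1|\le C\mu$ and $\dot z(t_1^+)\le C\mu^2$. The contact at $t_1$ then changes the slope of the line by $O(\mu^2)$, and its height at $t=0$ by $O(\mu^3)$.
\end{proof}

Let $n_0=\eps^{-0.9}$. By (\ref{eq:count}), an encounter with more than $n_0$ contacts has $J\le2B\eps^{0.9}$ somewhere. Thus it satisfies
\begin{equation}\label{eq:box}
|y_0|\le C\eps^{1.62},\qquad|u-1|\le C\eps^{1.08}.
\end{equation}
Let $\kappa(u)$ be the probability that an encounter with $\rho=r$, speed $u$ and uniform phase locks. Taking $\lambda=B\eps$ in the lemma, we find
\begin{equation}\label{eq:kappa}
\kappa\le C\eps^{1.8},\qquad\kappa(u)=0\ \text{ for }|u-1|>C\eps^{1.2}.
\end{equation}

\subsection{Slow Chattering}

\begin{lem}\label{lem:size}
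For $\rho=r$, the set $L$ of the encounters that lock has $m(L)\sim B^3\eps^3/12$.
\end{lem}

\begin{proof}
Let $\sigma_k$ be the impacts in $(0,B)$ and $J_k=J(\sigma_k^+)$. Suppose that $0<J\le\sqrt\eps\,d$ at some point of a flight. On the part of the flight within distance $3J$ of that point, (\ref{eq:J}) shows that $J$ varies by a factor $1+O(\eps^{3/2})$, and (\ref{eq:liouville}) gives $x''=-1+O(\eps)$. So the flight joins two impacts $\sigma_k,\sigma_{k+1}$, with
\[
\sigma_{k+1}-\sigma_k=2J_k(1+O(\eps)),\qquad J_{k+1}=rJ_k(1+O(\eps^{3/2})).
\]
Therefore
\begin{equation}\label{eq:slow}
J_k-J_{k+1}=\frac\eps2(\sigma_{k+1}-\sigma_k)\left(1+O(\sqrt\eps)\right).
\end{equation}

Let $\sigma_*=\eps^{1/4}$. For fixed $0<a<b$, let $\mathcal R(a,b)$ be the set of encounters with $a\eps/2\le J(\sigma_*)\le b\eps/2$. Since $\eps^2q(\sigma_*)\to0$ and $\{x\ge0,\ x'^2+2x\le s^2\}$ has area $2s^3/3$, the corresponding region of the plane $(x,x')$ has area $(b^3-a^3+o(1))\eps^3/12$.

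Follow a point of this region backwards from $\sigma_*$. Then $J$ does not decrease, so (\ref{eq:count}) allows only $n=O(\eps^{-3/4})$ impacts. By the argument of section \ref{sec:enc} with time reversed, we arrive at a unique incoming line. As $r^{2n}\to1$,
\begin{equation}\label{eq:ring}
m(\mathcal R(a,b))\sim(b^3-a^3)\eps^3/12 .
\end{equation}

Fix a small $\delta>0$ and take an encounter in $\mathcal R(\delta,B-\delta)$. By induction, (\ref{eq:slow}) applies from the flight containing $\sigma_*$ onwards, as long as $\sigma_k\le B-\delta/2$. Since $J_k$ is positive, summing (\ref{eq:slow}) gives $\sigma_k\le B-\delta+o(1)$. So the impacts never pass $B-\delta/2$, and the encounter locks.

Conversely, let an encounter lock at $\sigma_\infty\in(\delta,B)$. Then $J_k\to0$, so (\ref{eq:slow}) holds for all large $k$. If it holds from the index $k$ on, then
\[
J_k=\frac\eps2(\sigma_\infty-\sigma_k)\left(1+O(\sqrt\eps)\right).
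\]
If also $\sigma_k\ge\sigma_*$, this gives $J(\sigma_k^-)\le\sqrt\eps\,d$, and (\ref{eq:slow}) holds for $k-1$ as well. We thus reach the flight containing $\sigma_*$, and find $J(\sigma_*)=\eps(\sigma_\infty+o(1))/2$. The encounter belongs to $\mathcal R(\delta/2,B+\delta)$.

Finally, by Lemma \ref{lem:entrance} with $\lambda=\eps\delta$, the encounters with $\sigma_\infty\le\delta$ have measure at most $C\delta^3\eps^3$. We conclude from (\ref{eq:ring}), letting first $\eps$ and then $\delta$ go to zero.
\end{proof}

\section{The Elastic Limit}\label{sec:elastic}

The natural candidate for the distribution of the speeds (compare \cite{Warr}) is
\[
\nu(du)=\eps u\,e^{-\eps u^2/2}\,du .
\]
By Lemma \ref{lem:size} and (\ref{eq:kappa}),
\begin{equation}\label{eq:rates}
\int\kappa\,d\nu\sim\frac{\eps\,m(L)}{2\pi}\sim\frac{B^3\eps^4}{24\pi},\qquad
\int u\,d\nu=\sqrt{\frac\pi{2\eps}} .
\end{equation}
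These numbers produce the constants of Theorem \ref{thm:elastic}. However, locking takes place in a window of speeds of width $\eps^{1.2}$, far below the typical speed $\eps^{-1/2}$. We have to prove that $\nu$ is accurate inside this window.

\subsection{Preliminary Estimates}

For $u\ge5$ an encounter consists of one impact, and $V=\rho u+(1+\rho)\xi$. From (\ref{eq:weight}),
\begin{equation}\label{eq:moments}
\E\xi=\frac1{2u},\qquad\E\xi^2=\frac12,\qquad\E\xi^3=O(1/u).
\end{equation}
Taylor's formula gives
\[
\E\log\frac Vu=\log\rho+O(\eps u^{-2}+u^{-4}),\qquad
\E\left(\frac1V-\frac1u\right)=u^{-3}+O(\eps u^{-1}+u^{-5}).
\]
Let $\psi_\pm(u)=\log u\pm1/u$. We fix $R\ge10$, independent of $\eps$, such that
\begin{equation}\label{eq:drift}
P_r\psi_-\le\psi_--\eps/2,\qquad P_{1/r}\psi_+\ge\psi_+\qquad\text{on }[R,\infty).
\end{equation}
We also set
\[
S=[R-1,R],\quad D=[\eps^{30},\eps^{-0.51}],\quad\Lambda=\log(1/\eps),\quad k_1=\lceil\eps^{-1.05}\rceil .
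\]

The chain with kernel $P_\rho$, stopped when an encounter fails to escape or when it leaves $D$, has the following property.

\smallskip
\noindent(H) \emph{From any point of $[\eps^{30},R]$, with probability at least $c$, it is stopped or visits $S$ within $C\Lambda$ steps.}
\smallskip

Indeed, by Lemma \ref{lem:kernel}(c), $P_\rho W\le0.95\,W$ below some fixed $u_*<1/\pi$. The probability of staying below $u_*$ for $n$ steps is then at most $0.95^n\eps^{-6}$. Next, $I(u)\supset[2u,3u]$ for $u\le1/\pi$, and $I(u)\supset[u+1/4,u+3/2]$ for $1/\pi\le u\le R$. So Lemma \ref{lem:kernel}(b) leads from $[u_*,R]$ to $S$ in a bounded number of steps, with probability at least $c$.

We now define a chain that runs forever, with kernel $\bar P$. It moves like $U_n$, except that after locking, or from a point outside $D$, it \emph{restarts} with the uniform law on $[R+1/4,R+1/2]$. By Lemma \ref{lem:kernel}(b), from $S$ the kernel dominates $c$ times this law. We count that part of the transition as a restart too (Nummelin's splitting \cite{Nummelin}). Let $\tau\ge1$ be the time of the first restart. By (\ref{eq:drift}), the expected time to leave $D\cap(R,\infty)$ is at most $C\Lambda/\eps$. Together with (H) this gives
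\begin{equation}\label{eq:tail}
\sup_u\Prob_u(\tau>jC\Lambda/\eps)\le(1-c)^j,\qquad j\ge1 .
\end{equation}

\subsection{Local Equilibrium}

\begin{lem}\label{lem:equil}
There are functions $g_k$ such that, uniformly for $k\le2k_1$,
\[
\|g_k-1\|_\infty\to0,\qquad\|\nu\bar P^k-g_k\nu\|_{TV}\le C\eps^{2.65}.
\]
\end{lem}

\begin{proof}
Let $Q$ be the part of $P_r$ due to encounters with at most $n_0$ impacts. The reflection $t\mapsto\pi-t$ leaves $h$ invariant. It maps the escaping encounters with coefficient $r$ bijectively onto those with coefficient $1/r$, exchanging initial and final speeds. Since $n$ impacts multiply area by $r^{2n}$, a change of variables gives $(g\nu)Q=(Kg)\nu$, where
\[
Kg(v)=\frac1{2\pi}\int e^{X}g(V)\,d\theta,\qquad X=-2n\log r-\frac\eps2(V^2-v^2).
\]
Here $V$ and $n$ refer to the encounter $(\theta,v)$ with coefficient $1/r$, and the integral is over the escaping phases with $n\le n_0$.

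For $v\le R$ we have $X=O(\eps^{0.1})$, and by (\ref{eq:box}) the omitted phases have measure $O(\eps^{1.62})$. For $R\le v\le\eps^{-0.51}$ we have $n=1$ and $V=v+\eps v+2\xi+O(\eps)$, so
\[
X=2\eps-\eps^2v^2-2\eps v\xi-2\eps\xi^2+O(\eps^2v).
\]
In this range $|X|\le C\eps v$. By (\ref{eq:moments}), $\E X=-\eps^2v^2$ and $\E X^2/2=\eps^2v^2$, up to errors $O(\eps^{1.4})$. The two terms cancel, and
\begin{equation}\label{eq:K1}
|K1(v)-1|\le C\eps^{0.1}1_{v\le R}+C\eps^{1.4}\qquad\text{for }v\le\eps^{-0.51}.
\end{equation}

Consider the Markov kernel $\tilde K=K/K1$, and its chain stopped on leaving $D$. On $(0,R]$ it is at most $(1+o(1))P_{1/r}$, and it gives the single-impact encounters at least half of their weight. So the proof of (H) applies to it.

Let $\phi(v)=\psi_+(\max(v,R))$. We claim that
\[
\tilde K\phi-\phi\ge c1_S-C\eps\qquad\text{on }D.
\]
For $v\le R$ this follows from Lemma \ref{lem:kernel}(b), since $\phi(v)$ is the minimum of $\phi$. For $v>R$ it follows from $\phi(V)\ge\psi_+(V)$ and (\ref{eq:drift}), because $\tilde K$ has density $1+O(\eps v)$ with respect to $P_{1/r}$ and the increments of $\psi_+$ are $O(1/v)$.

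Along the stopped chain $0\le\phi\le C\Lambda$. Hence the expected number of visits to $S$ in $k$ steps is at most $C(\Lambda+\eps k)$. By (H), each visit to $(0,R]$ is followed within $C\Lambda$ steps, with probability at least $c$, by a visit to $S$ or by the exit from $D$. So the expected number of visits to $(0,R]$ is at most $C\Lambda(\Lambda+\eps k)$. By (\ref{eq:K1}), the expected sum of $|K1-1|$ over the first $2k_1$ steps before the exit is at most
\[
\eta=C\eps^{0.1}\Lambda(\Lambda+\eps^{-0.05})+C\eps^{0.35},
\]
which tends to zero.

Define $g_0=1$, and let $g_{k+1}$ equal $Kg_k$ on $D$ and $1$ elsewhere. On $D$,
\[
g_{k+1}-1=\tilde K(g_k-1)+(K1-1)\tilde Kg_k .
\]
Iterating, we see that $\omega=\max_{k\le2k_1}\|g_k-1\|_\infty$ satisfies $\omega\le(1+\omega)\eta$. This proves the first statement. For the second we write
\[
(g_k\nu)\bar P-g_{k+1}\nu=(g_k\nu)(\bar P-Q)+1_{D^c}(Kg_k-1)\nu .
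\]
By (\ref{eq:box}), the first term has norm at most $C\eps^{3.7}+C\nu(D^c)$. By (\ref{eq:K1}) and Lemma \ref{lem:kernel}(a), the second has norm at most $C\nu(u<\eps^{30})+C\nu(u>\eps^{-0.51}-2)$. Each step therefore contributes $O(\eps^{3.7})$, and there are at most $2k_1$ steps.
\end{proof}

\subsection{Proof of Theorem \ref{thm:elastic}}

Let $F$ be either $\kappa$ or the function $u1_D(u)$. By Lemma \ref{lem:equil}, (\ref{eq:kappa}) and (\ref{eq:rates}),
\begin{equation}\label{eq:avg}
\nu\bar P^kF=(1+o(1))\,\nu F\qquad\text{uniformly for }k\le2k_1 .
\end{equation}
In particular, for $F=\kappa$ the error in total variation contributes only $O(\eps^{4.45})$.

The restarts divide the path of $\bar P$ into an initial piece and independent, identically distributed cycles. Let $\bar F=\E\sum_{j<\tau}F(U_j)/\E\tau$, computed for one cycle, and let
\[
H(u)=\E_u\sum_{j<\tau}\left(F(U_j)-\bar F\right).
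\]
The function $H$ has mean zero under the restart law, so $H-\bar PH=F-\bar F$. Therefore
\[
\sum_{k<k_1}\left(\nu\bar P^kF-\bar F\right)=\nu H-\nu\bar P^{k_1}H .
\]
By (\ref{eq:tail}), cutting the sum that defines $H$ at $j=\eps^{-1.02}$ causes an error smaller than any power of $\eps$. By (\ref{eq:avg}), the right-hand side is then $O(\eps^{-1.02}(\nu F+\bar F))$. Dividing by $k_1$ we obtain $\bar F\sim\nu F$.

A cycle contains at most one locking, at its last step. This happens with probability $\varpi=\bar\kappa\,\E\tau$, which tends to zero. If $M$ is the index of the first cycle that locks, $\varpi M$ converges in law to $\mathcal E$. We finish with the usual argument for rare events in regenerative processes \cite{Keilson}.

By (\ref{eq:tail}), $\E\tau^2\le C\Lambda^2\eps^{-2}$. For fixed $A$, the total length of $\lfloor A/\varpi\rfloor$ cycles, multiplied by $\bar\kappa$, has variance at most $A\bar\kappa\,\E\tau^2\to0$. The same holds for the sum of $F=u1_D$ over these cycles, multiplied by $\bar\kappa/\bar F$, since $\|F\|_\infty/\bar F\le C\eps^{-0.01}$. The initial piece is negligible on these scales, and it locks with probability at most $\|\kappa\|_\infty\E_u\tau\to0$. By Kolmogorov's maximal inequality, the first locking time $\bar\cN$ of the chain $\bar P$ satisfies
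\[
\bar\kappa\,\bar\cN-\varpi M\to0,\qquad
\frac{\bar\kappa}{\bar F}\sum_{j=1}^{\bar\cN}F(U_j)-\varpi M\to0
\]
in probability. In view of (\ref{eq:rates}), this is the assertion of the theorem for $\bar P$.

The two chains agree until they lock or leave $D$. So it remains to show that the original chain is unlikely to leave $D$ within $\eps^{-5}$ steps. By Lemma \ref{lem:kernel}(c), $\Prob(U_n<\eps^{30})\le C\eps^6$ for all $n$, with $C$ depending on $U_0$. For $u\ge3/\sqrt\eps$, Hoeffding's lemma gives
\[
\E e^{\sqrt\eps(V-u)}\le\exp\left(-\eps^{3/2}u+\sqrt\eps/u+2\eps\right)\le1,
\]
while $e^{\sqrt\eps V}\le e^5$ for smaller $u$. Hence $\E e^{\sqrt\eps U_n}\le C(n+1)$, and $\Prob(U_n>\eps^{-0.51})\le C(n+1)\exp(-\eps^{-0.01})$. Both bounds, summed over $n\le\eps^{-5}$, tend to zero.\qed

\section{Strange Attractors}\label{sec:chaos}

To prove Theorem \ref{thm:chaos} we use the following known facts. Let a $C^\infty$ one-parameter family of surface diffeomorphisms have a saddle with eigenvalues $0<\lambda_s<1<\lambda_u$ and $\lambda_s\lambda_u<1$. Suppose that at some parameter its stable and unstable manifolds have a quadratic tangency, which unfolds with non-zero speed.

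\begin{itemize}
\item Every neighborhood of that parameter contains an interval in which infinitely many sinks occur for a residual set of parameters \cite{Robinson,PalisTakens}.
\item If the saddle admits parameter-dependent linearizing coordinates of a fixed, sufficiently high order of smoothness, every neighborhood also contains a set of parameters of positive measure with a strange attractor \cite{MoraViana} carrying an SRB measure \cite{WangYoung}.
\end{itemize}

Both constructions take place in an arbitrarily small neighborhood of the closure of the orbit of tangency. The linearizing coordinates exist if $\lambda_s^i\lambda_u^j\ne1$ for all $i,j\ge1$ up to a finite order, and this order stays bounded as $\log\lambda_s/\log\lambda_u\to-1$ \cite{Takens}.

We build the tangency by continuation from $\gamma=0$, in the manner of the anti-integrable limit \cite{Aubry}. Consider a flight from the phase $\alpha$ to the phase $\beta$, of duration $2\pi k+\beta-\alpha$ with $k$ an integer, and put $b=\pi k\gamma$. Its initial and final speeds are $b+\gamma A^+$ and $b+\gamma A^-$, where
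\[
A^\pm(\alpha,\beta,b)=\frac{\beta-\alpha}2\pm\frac{h(\beta)-h(\alpha)}{2b+\gamma(\beta-\alpha)} .
\]
If $b$ stays in a compact subset of $(1,\infty)$ and $\gamma$ is small, the ball is faster than the table whenever $|y|\le1$. The flight then has no intermediate contacts, and the impact map is an analytic local diffeomorphism.

Let the $n$-th flight go from $\theta_n$ to $\theta_{n+1}$, with parameter $b_n$. The impact rule reads
\begin{multline}\label{eq:recur}
b_n-rb_{n-1}+(1+r)\cos\theta_n\\
+\gamma\left[A^+(\theta_n,\theta_{n+1},b_n)-rA^-(\theta_{n-1},\theta_n,b_{n-1})\right]=0 .
\end{multline}
We take $b_n=b$ for $n\ne0$ and $b_0=b'$, and for the moment we regard $b,b',\gamma$ as independent variables. At
\[
\gamma=0,\qquad b=\bar b=\frac1{1-r},\qquad b'=\bar b+r,
\]
the equations are solved by $\theta_0=\pi$, $\theta_1=\arccos(r-1)$, and $\theta_n=\bar\theta=\arccos(-1/(1+r))$ for all other $n$.

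Leave $\theta_0=\zeta$ free, and consider the equations with $n\ne0$. Their derivative with respect to $(\theta_n)_{n\ne0}\in\ell^\infty$ is diagonal, with entries $-(1+r)\sin\theta_n$, and so it is invertible. The implicit function theorem gives a solution $\theta_n(\zeta,b,b',\gamma)$, analytic near the base point.

The equations with all $b_n=b$ have a constant solution $\theta_*(b,\gamma)$ near $\bar\theta$. By subtraction,
\[
|\theta_n-\theta_*|\le C\gamma\left(|\theta_{n-1}-\theta_*|+|\theta_{n+1}-\theta_*|\right)\qquad(n\ne0,1).
\]
Hence $\theta_n\to\theta_*$ geometrically as $n\to\pm\infty$, uniformly in $\zeta$.

The left-hand side of the remaining equation, $n=0$, has the form
\[
\Delta(\zeta)=b'-rb+(1+r)\cos\zeta+\gamma\Delta_1(\zeta,b,b',\gamma)
\]
with $\Delta_1$ analytic. It has a non-degenerate minimum near $\zeta=\pi$. The minimum value is
\[
\Delta_{\min}=b'-rb-(1+r)+\gamma\Delta_2(b,b',\gamma),
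\]
with $\Delta_2$ analytic.

Given a large $G$, we now put $b=\pi k\gamma$ and $b'=\pi k'\gamma$, with $k=\lfloor\bar bG/\pi\rfloor$ and $k'=\lfloor(\bar b+r)G/\pi\rfloor$. For $|\Gamma-G|\le\sqrt G$,
\[
\Delta_{\min}=(1+r)\frac{G-\Gamma}{\Gamma}+O(1/G),\qquad
\gamma\frac{d\Delta_{\min}}{d\gamma}=1+r+o(1).
\]
So there is $\ell$, depending only on $r$, such that $\Delta_{\min}$ has a simple zero with $|\Gamma-G|<\ell/2$.

With these values of $b$ and $b'$, the constant solution is a fixed point of the impact map. Linearizing (\ref{eq:recur}), we find that its eigenvalues solve
\[
\lambda^2-\left((1+r)^2\sin\bar\theta+o(1)\right)\Gamma\lambda+r^2+o(1)=0 .
\]
They are positive, with $\lambda_u\to\infty$ and $\lambda_s\lambda_u\to r^2$ as $G\to\infty$. The fixed point is thus a dissipative saddle, and for large $G$ it has no resonances up to any prescribed order.

The half-sequence $(\theta_n)_{n\le0}$ determines an incoming speed $u^-(\zeta)$ at the phase $\zeta$, and the graph of $u^-$ is an arc of the unstable manifold. The half-sequence $(\theta_n)_{n\ge0}$ determines an outgoing speed, hence by the impact rule an incoming speed $u^+(\zeta)$. The graph of $u^+$ is an arc of the stable manifold. By construction $\Delta=r(u^+-u^-)$. At the simple zero of $\Delta_{\min}$ the two arcs therefore have a quadratic tangency that unfolds with non-zero speed.

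The facts quoted above now give (a) and (b). Orbits that stay near the attractors consist only of flights of duration of order $\Gamma$, so they never lock.\qed

\section{Discussion and Conclusions}\label{sec:disc}

At large accelerations, both sides of the dispute between \cite{LuckMehta} and \cite{Tufillaro} describe real features of the exact model. For most $\Gamma$ and most initial phases the ball locks and the motion becomes periodic. Yet every sufficiently long interval of large accelerations contains parameters with true chaos. Theorem \ref{thm:lock} reconciles the two facts: the basins of all the attractors that avoid locking, taken together, fill a vanishing fraction of the initial phases.

The exponent $9/2$ is the sum $1+3+\frac12$. A fraction of order $\eps$ of the flights ends at a speed comparable with that of the table. Among these, a fraction of order $\eps^3$ arrives close enough to the inflectional tangent to lock. A typical flight lasts a time of order $\Gamma\eps^{-1/2}$. The factor $\eps^3$ accounts for the difference from the scales of \cite{MajKea}.

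Our results have three limitations. They concern large $\Gamma$, and Theorem \ref{thm:lock} gives no rate of convergence. In Theorem \ref{thm:elastic} the limit $r\to1$ is taken after $\Gamma\to\infty$, and we do not know how large $\Gamma$ must be in terms of $\eps$. Finally, we have not decided whether, for most large $\Gamma$, the initial conditions that never lock have measure exactly zero.

\section{Appendix}

We use the following theorem of Ax \cite{Ax}. If $f_1,\dots,f_n$ are analytic functions on an interval, linearly independent over $\mathbb Q$ modulo constants, then the field generated by $f_1,\dots,f_n,e^{f_1},\dots,e^{f_n}$ has transcendence degree at least $n+1$ over $\mathbb C$.

\begin{lem}\label{lem:ax}
Fix $u,\rho>0$. Let $t_1<\dots<t_n$ be real analytic functions on an interval that satisfy (\ref{eq:slopes}), with $t_1$ non-constant. Then neither $s_n$ nor $s_n-s_{n-1}$ is constant.
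\end{lem}

\begin{proof}
Let $w_j=e^{it_j}$. Then $h(t_j)=i(w_j-w_j^{-1})/2$ and
\[
s_j=-\rho s_{j-1}-\frac{1+\rho}2\left(w_j+w_j^{-1}\right).
\]
So $s_j$ is a Laurent polynomial in $w_1,\dots,w_j$. It involves $w_j$, and its constant term is $-(-\rho)^ju\ne0$. It suffices to prove by induction that $t_1,w_1,\dots,w_j$ are algebraically independent over $\mathbb C$. For $j=1$ this is Ax's theorem.

Assume it for $j$. Then $t_1,\dots,t_j$ are linearly independent over $\mathbb Q$ modulo constants, and none of $s_1,\dots,s_j$ vanishes identically. So
\begin{equation}\label{eq:diff}
t_{k+1}-t_k=\frac{h(t_{k+1})-h(t_k)}{s_k},\qquad k\le j,
\end{equation}
and $t_1,\dots,t_{j+1}$ belong to $\mathbb C(t_1,w_1,\dots,w_{j+1})$. If they are linearly independent modulo constants, Ax's theorem completes the step. Otherwise
\[
t_{j+1}-t_j=a+p_0t_1+\sum_{1\le k<j}p_k(t_{k+1}-t_k)
\]
with a constant $a$ and rational $p_k$. We show that this is impossible.

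In this case a power of $w_{j+1}$ is a monomial in $w_1^{\pm1},\dots,w_j^{\pm1}$. Hence
\[
s_j(t_{j+1}-t_j)=h(t_{j+1})-h(t_j)
\]
is integral over the ring $\mathbb C[w_1^{\pm1},\dots,w_j^{\pm1}]$. Since $t_1$ is transcendental over this ring, (\ref{eq:diff}) forces $p_0=0$. The left-hand side is then a rational function of $w_1,\dots,w_j$. The ring is integrally closed, so it is a Laurent polynomial.

Suppose that $p_k\ne0$ for some $1\le k<j$. Since $w+w^{-1}$ takes every complex value, we can choose $w_1,\dots,w_j\in\mathbb C\setminus\{0\}$ one after the other so that $s_k=0$, while the other $s_l$ and the numerator in (\ref{eq:diff}) do not vanish. Our rational function has a pole at this point, which is a contradiction.

Thus $t_{j+1}-t_j=a>0$, and $as_j=h(t_j+a)-h(t_j)$. As Laurent polynomials, the left-hand side has a non-zero constant term and the right-hand side has none. This is again a contradiction.
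\end{proof}

The last lemma concerns chattering that ends exactly at the phase of release, a situation studied in \cite{BuddDux}. We write each time of flight as a fraction of the time that remains, and compare the two sides of the resulting implicit map. This technique is taken from \cite{CMP}.

\begin{lem}\label{lem:alpha}
Let $\gamma=0$ and $\rho=r$. For consecutive impacts in $(0,\pi)$ put $\delta_j=\pi-t_j$ and $\alpha_j=(t_{j+1}-t_j)/\delta_j$. There are $\alpha_*\in(0,1)$, a neighborhood $\mathcal U$ of $(0,\alpha_*)$ and an analytic function $\Phi$ on $\mathcal U$ with the following properties. If $t_\infty=\pi$, then $(\delta_j,\alpha_j)\to(0,\alpha_*)$. If $(\delta_j,\alpha_j)\in\mathcal U$ for some $j$, then $t_\infty=\pi$ if and only if $\Phi(\delta_j,\alpha_j)=0$.
\end{lem}

\begin{proof}
The values of $|\dot z|$ at the beginning and at the end of a flight with data $(\delta,\alpha)$ are
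\[
\alpha\delta\int_0^1(1-s)\sin(\delta(1-\alpha s))\,ds,\qquad
\alpha\delta\int_0^1s\sin(\delta(1-\alpha s))\,ds .
\]
The impact rule therefore gives
\begin{equation}\label{eq:alpha}
\delta_{j+1}=(1-\alpha_j)\delta_j,\qquad f(\alpha_{j+1})=g(\alpha_j)\left(1+O(\delta_j^2)\right),
\end{equation}
where
\[
f(\alpha)=\alpha(3-\alpha),\qquad g(\alpha)=\frac{r\alpha(3-2\alpha)}{(1-\alpha)^2}.
\]
On $[0,1)$ we have $f'>0$ and
\[
\left(\log\frac gf\right)'=\frac2{1-\alpha}+\frac1{3-\alpha}-\frac2{3-2\alpha}>0 .
\]
So $g/f$ increases from $r$ to $\infty$, and it equals $1$ at a single point $\alpha_*$.

Let $t_\infty=\pi$, fix $\eta>0$, and let $\delta_j$ be small in terms of $\eta$. If $\alpha_j\ge\alpha_*+\eta$, then by (\ref{eq:alpha}) $f(\alpha_i)$ grows geometrically for $i\ge j$, although $\alpha_i<1$. If $\alpha_j\le\alpha_*-\eta$, then $\alpha_i$ decays geometrically, so $\delta_i$ does not tend to zero. Hence $|\alpha_j-\alpha_*|<\eta$, and the threshold on $\delta_j$ does not depend on the trajectory.

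Near $(0,\alpha_*)$ the exact relations behind (\ref{eq:alpha}) define an analytic map. This point is a hyperbolic saddle, with eigenvalues $1-\alpha_*$ and $g'(\alpha_*)/f'(\alpha_*)>1$. Its local stable manifold is an analytic curve $\{\Phi=0\}$. If $\mathcal U$ is small, a trajectory with $t_\infty=\pi$ that enters $\mathcal U$ stays near the saddle by the previous paragraph, so it lies on this curve. Conversely, the iterates of a point of the curve with $\delta>0$ describe true flights, because $z$ is concave on $(0,\pi)$, and they have $\delta_i\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Holmes}P. J. Holmes, \emph{The Dynamics of Repeated Impacts with a Sinusoidally Vibrating Table}, J. Sound Vib., \textbf{84}, 173--189 (1982).

\bibitem{BuddDux}C. Budd, F. Dux, \emph{Chattering and Related Behaviour in Impact Oscillators}, Phil. Trans. R. Soc. A, \textbf{347}, 365--389 (1994).

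\bibitem{LuckMehta}J. M. Luck, A. Mehta, \emph{Bouncing Ball with a Finite Restitution: Chattering, Locking, and Chaos}, Phys. Rev. E, \textbf{48}, 3988--3997 (1993).

\bibitem{MehtaLuck}A. Mehta, J. M. Luck, \emph{Novel Temporal Behavior of a Nonlinear Dynamical System: The Completely Inelastic Bouncing Ball}, Phys. Rev. Lett., \textbf{65}, 393--396 (1990).

\bibitem{Gilet}T. Gilet, N. Vandewalle, S. Dorbolo, \emph{Completely Inelastic Ball}, Phys. Rev. E, \textbf{79}, 055201 (2009).

\bibitem{Tufillaro}N. B. Tufillaro, \emph{Comment on ``Bouncing Ball with Finite Restitution: Chattering, Locking, and Chaos''}, arXiv:chao-dyn/9411009 (1994).

\bibitem{Giusepponi}S. Giusepponi, F. Marchesoni, M. Borromeo, \emph{Randomness in the Bouncing Ball Dynamics}, Physica A, \textbf{351}, 142--158 (2005).

\bibitem{Barroso}J. J. Barroso, M. V. Carneiro, E. E. N. Macau, \emph{Bouncing Ball Problem: Stability of the Periodic Modes}, Phys. Rev. E, \textbf{79}, 026206 (2009).

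\bibitem{RuizTorres}A. Ruiz-Herrera, P. J. Torres, \emph{Periodic Solutions and Chaotic Dynamics in Forced Impact Oscillators}, SIAM J. Appl. Dyn. Syst., \textbf{12}, 383--414 (2013).

\bibitem{Warr}S. Warr, W. Cooke, R. C. Ball, J. M. Huntley, \emph{Probability Distribution Functions for a Single Particle Vibrating in One Dimension: Experimental Study and Theoretical Analysis}, Physica A, \textbf{231}, 551 (1996).

\bibitem{MajKea}S. N. Majumdar, M. J. Kearney, \emph{On the Inelastic Collapse of a Ball Bouncing on a Randomly Vibrating Platform}, arXiv:cond-mat/0610329 (2006).

\bibitem{Blumenthal}A. Blumenthal, \emph{Statistical Properties for Compositions of Standard Maps with Increasing Coefficient}, arXiv:1710.09058 (2017).

\bibitem{BDZ}A. Blumenthal, J. De Simoi, K. Zhang, \emph{Diffusion Limit for a Slow-Fast Standard Map}, arXiv:1806.06398 (2018).

\bibitem{Nummelin}E. Nummelin, \emph{A Splitting Technique for Harris Recurrent Markov Chains}, Z. Wahrsch. Verw. Gebiete, \textbf{43}, 309--318 (1978).

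\bibitem{Keilson}J. Keilson, \emph{A Limit Theorem for Passage Times in Ergodic Regenerative Processes}, Ann. Math. Statist., \textbf{37}, 866--870 (1966).

\bibitem{Robinson}C. Robinson, \emph{Bifurcation to Infinitely Many Sinks}, Comm. Math. Phys., \textbf{90}, 433--459 (1983).

\bibitem{PalisTakens}J. Palis, F. Takens, \emph{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations}, Cambridge University Press, Cambridge (1993).

\bibitem{MoraViana}L. Mora, M. Viana, \emph{Abundance of Strange Attractors}, Acta Math., \textbf{171}, 1--71 (1993).

\bibitem{WangYoung}Q. Wang, L.-S. Young, \emph{Strange Attractors with One Direction of Instability}, Comm. Math. Phys., \textbf{218}, 1--97 (2001).

\bibitem{Takens}F. Takens, \emph{Partially Hyperbolic Fixed Points}, Topology, \textbf{10}, 133--147 (1971).

\bibitem{Aubry}S. Aubry, G. Abramovici, \emph{Chaotic Trajectories in the Standard Map. The Concept of Anti-Integrability}, Physica D, \textbf{43}, 199--219 (1990).

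\bibitem{Ax}J. Ax, \emph{On Schanuel's Conjectures}, Ann. of Math., \textbf{93}, 252--268 (1971).

\bibitem{CMP}A. M. Cherubini, G. Metafune, F. Paparella, \emph{On the Stopping Time of a Bouncing Ball}, arXiv:0706.1978 (2007).

\end{thebibliography}
\end{document}
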